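\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[From modular inverses to cyclotomic coefficients]
{Sister Beiter revisited: a short road from modular inverses to large
cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11T22, Secondary 11L05, 11N36}
\keywords{Ternary cyclotomic polynomials, Beiter's conjecture, modular
inverses, dense divisors}

\begin{abstract}
Let $M(p)$ be the largest height of a cyclotomic polynomial $\Phi_{pqr}$,
where $p<q<r$ are primes and $p$ is fixed. Cobeli, Gallot, Moree and
Zaharescu proved that $2p/3-M(p)$ is always less than $3p^{3/4}\log p$ and
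infinitely often less than a constant times $\sqrt p$. We give a short proof,
with the bounds $3p^{3/4}$ and $\sqrt p$. The large coefficients are
constructed directly, without the theorem of Gallot and Moree. Incomplete
exponential sums, machine computations and the
Bombieri--Friedlander--Iwaniec theorem are not needed either.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Write the $n$-th cyclotomic polynomial as
\begin{equation}\label{moebius}
\Phi_n(x)=\prod_{d\mid n}(x^d-1)^{\mu(n/d)}=\sum_{k\ge 0}a_n(k)x^k,
\end{equation}
and let $A(n)=\max_k|a_n(k)|$ be its height. Heights above $1$ require three
distinct odd prime factors, which makes the ternary case $n=pqr$ the first
one of interest. There the height is bounded in terms of the smallest prime,
so that for a prime $p$ one can define
$$M(p):=\max\{A(pqr):\ p<q<r,\ q\text{ and }r\text{ prime}\}.$$

Sister Beiter~\cite{Beiter} conjectured in 1968 that $M(p)\le (p+1)/2$, and
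M\"oller~\cite{Moeller} showed that no smaller bound is possible. Gallot and
Moree~\cite{GM} refuted the conjecture for every $p\ge 11$. Their
counter-examples are indexed by the sets
\begin{align*}
\B_-(p)&=\{1\le\beta\le (p-3)/2:\ p\le \beta+2\overline\beta+1,\
\overline\beta<\beta\},\\
\B_+(p)&=\{1\le\beta\le (p-3)/2:\ p\le \beta+\overline\beta,\
\overline\beta\le 2\beta\},
\end{align*}
where $\overline\beta\in[1,p-1]$ is the inverse of $\beta$ modulo $p$. Namely,
they proved that
\begin{equation}\label{GMbound}
M(p)\ge p-\beta\quad\text{for all }\beta\in\B(p):=\B_-(p)\cup\B_+(p).
\end{equation}
They also conjectured that $M(p)\le 2p/3$. Building on work of Zhao and Zhang,
Juran et al.~\cite{JMRSV} have since confirmed this.

How close $M(p)$ comes to $2p/3$ was studied by Cobeli, Gallot, Moree and
Zaharescu~\cite{CGMZ}. Our aim is a simpler proof of their main result
\cite[Theorem 3]{CGMZ}, which we obtain in the following form.

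\begin{theorem}\label{main}$~$\\
{\rm 1)} Every prime $p$ satisfies
$$M(p)>\frac{2p}{3}-3\,p^{3/4}.$$
{\rm 2)} Infinitely many primes $p$ satisfy
$$M(p)>\frac{2p}{3}-\sqrt p.$$
\end{theorem}

In~\cite{CGMZ} the subtracted terms are $3p^{3/4}\log p$ and $c_1\sqrt p$, with
$c_1$ an unspecified constant. (For $p=2$ both versions of part 1 are
trivial.) The count of counter-examples in \cite[Theorem 2]{CGMZ} comes out of
the same method, again without a logarithm.

\begin{theorem}\label{count}
Every prime $p$ satisfies
$$\Big|\#\B_-(p)-\frac p{48}\Big|\le 6p^{3/4},\qquad
\Big|\#\B_+(p)-\frac p{24}\Big|\le 6p^{3/4},$$
and $|\#\B(p)-p/16|\le 12p^{3/4}$.
\end{theorem}

The original proof has three stages, and we replace each of them.

The first is the bound \eqref{GMbound}. Its proof in~\cite{GM}, like the
related construction of Moree and Ro\c su~\cite{MR}, uses a lemma of Kaplan and
then follows the coefficients of $\Phi_{pq}$ through a number of ranges and
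cases. In Section~\ref{coeff} we keep their type of congruence for $r$, but
work with representations by $qr$, $rp$ and $pq$, as in
Bachman~\cite{Bachman}. The point is that the index of the coefficient can be
chosen so that no reduction modulo $p$, $q$ or $r$ ever has to be made. The
coefficient is then read off from the signs of a few linear functions, for
both sets $\B_\pm(p)$ at once.

The second stage locates pairs of inverses in triangles. In~\cite{CGMZ} this
takes incomplete Kloosterman sums, dyadic coverings, an optimization over
inscribed rectangles and numerical checks. In Section~\ref{kloost} we use
Weil's bound and Parseval's identity only. The smoothing device is known:
Garaev~\cite{Garaev} used it to remove logarithms when counting inverses in a
square.

The third stage produces primes $p$ for which $p+9$ has a divisor of size
$\sqrt p$, by a theorem of Bombieri, Friedlander and Iwaniec~\cite{BFI}. We
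keep the idea of factoring a shift of $p$ by $9$, but in Section~\ref{shifted}
we need only the Bombieri--Vinogradov theorem and an upper bound sieve. That
argument is due to Pomerance and Weingartner~\cite{PW}. We reduce it to a
single modulus and substitute a short recursion for the estimates of Saias on
which they rely. We do not recover the supplementary count $\gg X/\log^2X$ of
\cite[Theorem 7]{CGMZ} for the primes up to $X$ with
$2p/3-M(p)\ll\sqrt p$.

\section{Pairs of inverses and the coefficients they produce}\label{coeff}

Let $p<q<r$ be primes. For integers $X,Y,Z$ put
$$[X,Y,Z]:=Xqr+Yrp+Zpq,$$
and let $R(k)$ be the number of ways to write $k=[X,Y,Z]$ with $X,Y,Z\ge0$.
By \eqref{moebius},
$$\Phi_{pqr}(x)=(1-x^{pqr})(1+x+\dots+x^{p-1})(1-x^q)(1-x^r)
\sum_{k\ge0}R(k)x^k.$$
Hence, for $0\le n<pqr$,
\begin{equation}\label{window}
a_{pqr}(n)=\sum_{n-p<k\le n}\big(R(k)-R(k-q)-R(k-r)+R(k-q-r)\big).
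\end{equation}
Furthermore, if $X<p$, $Y<q$ and $Z<r$, then
\begin{equation}\label{signs}
R([X,Y,Z])=\begin{cases}1&\text{if }X,Y,Z\ge0;\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, suppose that $[X',Y',Z']=[X,Y,Z]$ with $X',Y',Z'\ge0$. Then
$X'\equiv X\pmod p$ and $X'>X-p$, so $X'\ge X$. Likewise $Y'\ge Y$ and
$Z'\ge Z$, and so the two triples coincide.

\begin{lemma}\label{key}
If $1\le a\le b<p/2$ are integers with $ab\equiv\pm1\pmod p$, then
$$M(p)\ge\min(a+b,\,p-b).$$
\end{lemma}

\begin{proof}
Let $ab\equiv\eta\pmod p$ with $\eta=\pm1$. By Dirichlet's theorem, take a
large prime $q$ with $aq\equiv1\pmod p$, and put
$B=\lfloor aq/((a+b)p)\rfloor$. Then $0<B<q$, so $q-pB$ is coprime to $pq$.
Hence there are a prime $r>q$ and an integer $C$ with
$$(q-pB)r=\eta+Cpq.$$
Modulo $p$ this gives $r\equiv\eta a$, and thus $br\equiv1$. So
$\kappa=(aq-1)/p$ and $\lambda=(br-1)/p$ are integers, and
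\begin{equation}\label{steps}
\eta=[1,-B,-C],\qquad q=[b,0,-\lambda],\qquad r=[a,-\kappa,0].
\end{equation}
As $q\to\infty$ we have $pB/q\to a/(a+b)$ and $pC/r\to b/(a+b)$, so both
$B/\kappa$ and $C/\lambda$ tend to $1/(a+b)$. We fix $q$ so large that
\begin{equation}\label{room}
0<(a+b-1)B<\kappa,\qquad 0<(a+b-1)C<\lambda.
\end{equation}

For $0\le X<p$ put $Y=(b-X)B-1$, $Z=(b-X)C-1$ and $k_X=[X,Y,Z]$. By
\eqref{steps} we have $k_{X+1}-k_X=\eta$, so the $k_X$ are $p$ consecutive
integers. The largest one, $n$, satisfies $0\le k_0\le n<k_b+p<pqr$. Thus
\eqref{window} applies, and its four arguments are
\begin{align*}
k_X&=[X,\,Y,\,Z], & k_X-q&=[X-b,\,Y,\,Z+\lambda],\\
k_X-r&=[X-a,\,Y+\kappa,\,Z], & k_X-q-r&=[X-a-b,\,Y+\kappa,\,Z+\lambda].
\end{align*}
By \eqref{room} we have $Y+\kappa<2\kappa<q$ and $Z+\lambda<2\lambda<r$, so
\eqref{signs} covers all four. Each of $Y$ and $Z$ is non-negative exactly when
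$X<b$. Therefore:
\begin{itemize}
\item $R(k_X)=1$ for $0\le X<b$;
\item $R(k_X-q)=0$ for every $X$;
\item $R(k_X-r)\le 1$, and it vanishes unless $a\le X<b$;
\item $R(k_X-q-r)=1$ for $a+b\le X<\min(a+2b,p)$, because then
$X-b\le a+b-1$, and \eqref{room} gives $Y+\kappa\ge0$ and $Z+\lambda\ge0$.
\end{itemize}
Summing over $X$, we find
\[
a_{pqr}(n)\ge b-(b-a)+\min(b,\,p-a-b)=\min(a+b,\,p-b).\qedhere
\]
\end{proof}

For example, if $p=11$ and $(a,b)=(3,4)$, one may take $q=59$, $B=2$, $r=421$
and $C=24$. The result is $a_{11\cdot59\cdot421}(94082)=4-0-1+4=7$.

The lemma contains \eqref{GMbound}. Take $(a,b)=(\overline\beta,\beta)$ for
$\beta\in\B_-(p)$ and $(a,b)=(p-\overline\beta,\beta)$ for $\beta\in\B_+(p)$;
in both cases $a\le b$ and $a+b\ge p-b$. But it also shows that any pair near
$(p/3,p/3)$ is useful, whatever its position relative to that point.

\begin{corollary}\label{near}
Let $p\ge5$ be prime. If the integers $a,b$ lie within distance $h$ of $p/3$
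and $ab\equiv\pm1\pmod p$, then $M(p)\ge 2p/3-2h$.
\end{corollary}

\begin{proof}
If $h<p/6$, then $0<a,b<p/2$, and we apply Lemma~\ref{key} after ordering $a$
and $b$. If $h\ge p/6$, we apply it to the pair $(2,(p-1)/2)$, which gives
$M(p)\ge(p+1)/2>2p/3-2h$.
\end{proof}

\section{Complete Kloosterman sums and the counting of inverses}\label{kloost}

Put $e_p(t)=e^{2\pi it/p}$ and $H=\{(x,y)\in\FF_p^2:xy=1\}$. For
$\xi\in\FF_p^2$ consider the Kloosterman sum
$K(\xi)=\sum_{w\in H}e_p(\xi\cdot w)$. We have $K(0)=p-1$, while Weil's
bound~\cite{Weil} states that $|K(\xi)|\le2\sqrt p$ for $\xi\ne0$. The next
lemma is a case of the expander mixing lemma (cf.~\cite{AC}).

\begin{lemma}\label{mixing}
For $U,V\subset\FF_p^2$ let $N(U,V)$ be the number of $(u,v)\in U\times V$
with $u+v\in H$. Then
$$\Big|N(U,V)-\frac{p-1}{p^2}|U||V|\Big|\le2\sqrt{p\,|U||V|}.$$
\end{lemma}

\begin{proof}
With $\widehat U(\xi)=\sum_{u\in U}e_p(-\xi\cdot u)$, orthogonality gives
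$$N(U,V)=\frac1{p^2}\sum_{\xi\in\FF_p^2}K(\xi)\widehat U(\xi)\widehat V(\xi).$$
The main term comes from $\xi=0$. To the other terms apply Weil's bound, the
Cauchy--Schwarz inequality and Parseval's identity
$\sum_\xi|\widehat U(\xi)|^2=p^2|U|$.
\end{proof}

\begin{corollary}\label{box}
If $p>400$, there are integers $a,b$ at distance less than $\frac32p^{3/4}$
from $p/3$ with $ab\equiv1\pmod p$.
\end{corollary}

\begin{proof}
Let $m=\lfloor\frac32p^{3/4}\rfloor$ and $c=\lfloor p/3\rfloor$, and take
$U=\{0,\dots,m-1\}^2$ and $V=(c,c)-U$. Since $p^{3/4}>50$, we have
$1.48p^{3/4}<m<p$, and so $(p-1)m^2/p^2>2\sqrt p$. Thus $N(U,V)>0$ by
Lemma~\ref{mixing}. Both coordinates of any point of $U+V$ differ from $p/3$
by less than $m$.
\end{proof}

The remainder of this section is needed for Theorem~\ref{count} only. Let
$\I(T)$ be the number of lattice points $(x,y)$ in a plane region $T$ with
$xy\equiv1\pmod p$.

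\begin{lemma}\label{convex}
If $T\subset[0,p]^2$ is closed and convex, then
$$\Big|\I(T)-\frac{\Area(T)}p\Big|\le5p^{3/4}+6.$$
\end{lemma}

\begin{proof}
Let $s=\lceil p^{3/4}\rceil$, so that $2\le s\le p$. Put
$V=\{0,\dots,s-1\}^2$ and
$$U^-=\{u\in\ZZ^2:u+V\subset T\},\qquad U^+=(T\cap\ZZ^2)-V.$$
A point counted by $\I(T)$ can be written as $u+v$, $v\in V$, in $s^2$ ways
with $u\in U^+$, and in at most $s^2$ ways with $u\in U^-$. Reduction modulo
$p$ is injective on these points, on $V$ and on $U^-$. After reduction we
therefore have $N(U^-,V)\le s^2\I(T)\le N(U^+,V)$. For any $U\subset\FF_p^2$,
Lemma~\ref{mixing} and $|U|\le p^2$ show that $N(U,V)/s^2$ differs from $|U|/p$
by at most $1+2p^{3/2}/s\le 2s+1$. Hence
$$\frac{|U^-|}p-2s-1\le\I(T)\le\frac{|U^+|}p+2s+1.$$

Let $Q=[0,s]^2$. The unit squares $u-[0,1]^2$ with $u\in U^+$ lie in $T-Q$,
and those with $u\in U^-$ cover $\{z:z+Q\subset T\}$. These two regions arise
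from $T$ on lengthening, respectively shortening, first the horizontal and then
the vertical chords by $s$. So
$$|U^+|\le\Area(T)+ps+(p+s)s,\qquad |U^-|\ge\Area(T)-2ps.$$
As $s\le p$, the total error is at most $5s+1\le5p^{3/4}+6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
For $p\le6^4$ we have $p\le 6p^{3/4}$ and there is nothing to prove. Let
$p>6^4$. The triangles
$$T_-=\{x\le p/2,\ x+2y\ge p,\ y\le x\},\quad
T_+=\{x\le p/2,\ x+y\ge p,\ y\le2x\}$$
lie in $[0,p]^2$ and have areas $p^2/48$ and $p^2/24$. The conditions
$\beta\in\B_\pm(p)$ and $(\beta,\overline\beta)\in T_\pm$ agree, except
possibly on the lines $x=(p-1)/2$, $x+2y=p-1$ and $x=y$. These carry at most
$1+2+2$ points $(\beta,\overline\beta)$. By Lemma~\ref{convex}, each of the
first two errors is thus at most $5p^{3/4}+11\le6p^{3/4}$. The third estimate
follows because $\B_-(p)$ and $\B_+(p)$ are disjoint.
\end{proof}

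\section{An infinite set of primes with inverses very close to $p/3$}
\label{shifted}

Let $\pi(x)$ count the primes up to $x$, let $\pi(x;L,9)$ count those congruent
to $9$ modulo $L$, and let $\varphi$ be Euler's function. We use two textbook
results. The Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport} gives,
for fixed $\theta<1/2$ and $J>0$,
\begin{equation}\label{BV}
\sum_{L\le x^\theta,\ 3\nmid L}\Big|\pi(x;L,9)-\frac{\pi(x)}{\varphi(L)}\Big|
\ll_{\theta,J}\frac x{(\log x)^J}.
\end{equation}
The sieve of Brun or Selberg (see \cite[Theorem 3.12]{HR} or
\cite[Lemma 1]{PW}) gives, for integers $k\ge1$ and real $z\ge2$,
\begin{equation}\label{sieve}
\#\{\ell\le z:\ \ell\text{ and }k\ell+9\text{ are prime}\}
\ll\frac k{\varphi(k)}\cdot\frac z{\log^2z},
\end{equation}
with an absolute implied constant.

Call a positive integer $n$ \emph{dense} if it has a divisor in $[t,2t]$ for
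every real $t\in[1,n]$ (cf.\ Tenenbaum~\cite{Tenenbaum}). Powers of $2$ are
dense, and for integers $\ell$ we have the following rule:
\begin{equation}\label{grow}
\text{if $n$ is dense and $1\le\ell\le n$, then $\ell n$ is dense.}
\end{equation}
Indeed, for $t\le n$ a divisor of $n$ will do, and for $n<t\le\ell n$ we take
$\ell$ times a divisor of $n$ in $[t/\ell,2t/\ell]$.

\begin{lemma}\label{moduli}
Fix $0<\epsilon\le1/2$, and let $\D(y)$ be the set of dense integers in
$(y^{1-\epsilon},y]$ not divisible by $3$. There is a constant $J=J(\epsilon)$
such that, for all large $y$,
$$S(y):=\sum_{L\in\D(y)}\frac1L\ge(\log y)^{-J}.$$
\end{lemma}

\begin{proof}
By Mertens' theorem, the sum of $1/\ell$ over the primes
$\ell\in(y^{(1-\epsilon)/3},y^{1/3}]$ tends to $-\log(1-\epsilon)>\epsilon$.
Choose $y_0$ so that for $y\ge y_0$ this sum exceeds $\epsilon$, and also
$y^{1/6}>3$ and $y^{2\epsilon/3}\ge2$.

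Let $y\ge y_0$. For such a prime $\ell$ and $L\in\D(y^{2/3})$ we have
$y^{1/6}<\ell\le L$, so $\ell L\in\D(y)$ by \eqref{grow}. An integer up to $y$
has at most five prime factors above $y^{1/6}$, and hence
$$S(y)\ge\frac\epsilon5\,S(y^{2/3}).$$
After $O(\log\log y)$ such steps we arrive at some $y'\in[y_0^{2/3},y_0)$. The
power of $2$ in $(y'/2,y']$ belongs to $\D(y')$, so $S(y')\ge1/y_0$. The lemma
follows.
\end{proof}

\begin{lemma}[cf.\ Pomerance and Weingartner~\cite{PW}]\label{dense}
The number $p-9$ is dense for infinitely many primes $p$.
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$, let $y$ be large in terms of $\epsilon$, and put
$x=y^{2+\epsilon}$. Some $L\in\D(y)$ satisfies
$$\pi(x;L,9)\ge\frac{\pi(x)}{2\varphi(L)}.$$
Otherwise, by Lemma~\ref{moduli}, the sum in \eqref{BV} with
$\theta=1/(2+\epsilon)$ would be at least $\frac12\pi(x)(\log y)^{-J}$,
contradicting \eqref{BV} with exponent $J+2$.

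Since $L>9$, each prime counted here has the form $p=Lf+9$ with $f\ge1$. If
no prime factor of $f$ exceeds $L$, then $p-9$ is dense by repeated use of
\eqref{grow}. In the contrary case $p=Ls\ell+9$, where $\ell>L$ is prime and
$s\le x/L^2\le y^{3\epsilon}$. For each such $s$ apply \eqref{sieve} with
$k=Ls$ and $z=x/(Ls)\ge L>\sqrt y$. Using $\varphi(Ls)\ge\varphi(L)\varphi(s)$
and $\sum_{s\le t}1/\varphi(s)\ll\log t$ for $t\ge2$, we find that the number
of these exceptional primes is
$$\ll\frac x{\varphi(L)\log^2y}\sum_{s\le y^{3\epsilon}}\frac1{\varphi(s)}
\ll\epsilon\,\frac{\pi(x)}{\varphi(L)},$$
with absolute implied constants. For $\epsilon$ small enough there remain at
least $\pi(x)/(4\varphi(L))\ge\pi(y^2)/(4y)$ primes $p$ with $p-9$ dense, and
this number tends to infinity with $y$.
\end{proof}

All the ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{main}]
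1) For $p\le400$ the right-hand side is negative, as $400<(9/2)^4$. For $p>400$
combine Corollaries~\ref{near} and~\ref{box}.

2) Let $p\ge11$ be one of the primes of Lemma~\ref{dense}. Taking
$t=\sqrt{(p-9)/2}$ in the definition of a dense integer, we get $p-9=de$ with
positive integers $d,e<\sqrt{2p}$. None of $p,d,e$ is divisible by $3$, so we
can choose the two signs to make
$$a=\frac{p\pm d}3,\qquad b=\frac{p\pm e}3$$
integers. Then $9ab\equiv\pm de\equiv\mp9\pmod p$, that is,
$ab\equiv\mp1\pmod p$. Corollary~\ref{near} with $h=\sqrt{2p}/3$ yields
\[
M(p)\ge\frac{2p}3-\frac{2\sqrt2}3\sqrt p>\frac{2p}3-\sqrt p.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N. Alon and F. R. K. Chung, Explicit construction of linear sized
tolerant networks, \emph{Discrete Math.} \textbf{72} (1988), 15--19.

\bibitem{Bachman} G. Bachman, On ternary inclusion-exclusion polynomials,
\emph{Integers} \textbf{10} (2010), 623--638.

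\bibitem{Beiter} M. Beiter, Magnitude of the coefficients of the cyclotomic
polynomial $F_{pqr}(x)$, \emph{Amer. Math. Monthly} \textbf{75} (1968),
370--372.

\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, Primes in
arithmetic progressions to large moduli. III, \emph{J. Amer. Math. Soc.}
\textbf{2} (1989), 215--224.

\bibitem{CGMZ} C. Cobeli, Y. Gallot, P. Moree and A. Zaharescu, Sister Beiter
and Kloosterman: a tale of cyclotomic coefficients and modular inverses,
\emph{Indag. Math.} \textbf{24} (2013), 915--929. Theorem numbers refer to
arXiv:1209.3627.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, third
edition, Springer, New York, 2000.

\bibitem{GM} Y. Gallot and P. Moree, Ternary cyclotomic polynomials having a
large coefficient, \emph{J. Reine Angew. Math.} \textbf{632} (2009), 105--125.

\bibitem{Garaev} M. Z. Garaev, On the logarithmic factor in error term
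estimates in certain additive congruence problems, \emph{Acta Arith.}
\textbf{124} (2006), 27--39; arXiv:math/0504280.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic
Press, London, 1974.

\bibitem{JMRSV} B. Juran, P. Moree, A. Riekert, D. Schmitz and J. V\"ollmecke,
A proof of the corrected Sister Beiter cyclotomic coefficient conjecture
inspired by Zhao and Zhang, arXiv:2304.09250.

\bibitem{Moeller} H. M\"oller, \"Uber die Koeffizienten des $n$-ten
Kreisteilungspolynoms, \emph{Math. Z.} \textbf{119} (1971), 33--40.

\bibitem{MR} P. Moree and E. Ro\c su, Non-Beiter ternary cyclotomic polynomials
with an optimally large set of coefficients, \emph{Int. J. Number Theory}
\textbf{8} (2012), 1883--1902; arXiv:1111.6800.

\bibitem{PW} C. Pomerance and A. Weingartner, On primes and practical numbers,
\emph{Ramanujan J.} \textbf{57} (2022), 981--1000; arXiv:2007.11062.

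\bibitem{Tenenbaum} G. Tenenbaum, Sur un probl\`eme de crible et ses
applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{19} (1986),
1--30.

\bibitem{Weil} A. Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci.
U.S.A.} \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
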